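\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fb}{\overline{F}}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf A short proof of the decomposition theorem for\\
the modular Steinberg module of the general linear group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $n\geq 2$, and put $G=\GL_n(q)$. We write $B$, $U$ and $H$ for the upper triangular, upper unitriangular and diagonal subgroups of $G$, and regard $S_n$ as the group of permutation matrices. Given a prime $\ell\neq p$, choose a discrete valuation ring $R$ of characteristic $0$ with uniformizer $\ell$ in which there is a primitive $p$-th root of unity, and set $K=R/\ell R$. If $\widehat{S}$ denotes the sum of the elements of $S\subseteq G$, then the Steinberg lattice and its modular reduction are
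$$
I=RG\cdot\varepsilon,\qquad L=I/\ell I,\qquad\text{where }\
\varepsilon=\sum_{\sigma\in S_n}\sg(\sigma)\sigma\widehat{B}.
$$
Steinberg [7] proved that the elements $u\varepsilon$, $u\in U$, form an $R$-basis of $I$.

Let $f$ be the $G$-invariant bilinear form on $RG\cdot\widehat{B}$ for which the distinct elements $g\widehat{B}$ are orthonormal. Gow [4] studied the filtration
\begin{equation}
\label{gow}
L=L(0)\supseteq L(1)\supseteq L(2)\supseteq\cdots,
\end{equation}
in which $L(c)$ is the image of $I(c)=\{x\in I\,|\,f(x,I)\subseteq\ell^cR\}$. He conjectured that its non-zero factors $M(c)=L(c)/L(c+1)$ are irreducible.

These factors were analyzed by Szechtman in [8] and [9]. Let $\cP$ be the set of standard parabolic subgroups of $G$, identified with the compositions of $n$, and let $\cP(c)$ consist of those $P$ for which $\nu_\ell([G:P])=c$. Each $P\in\cP(c)$ gives rise to an eigenvector for $U$ in $M(c)$, which generates a submodule $N(P)$. Let $e$ be the least integer $i\geq 2$ such that $\ell$ divides $(q^i-1)/(q-1)$. Let $\cP^*$ be the set of weakly increasing compositions of $n$ with all parts in $\{1,e,e\ell,e\ell^2,\dots\}$, and put $\cP^*(c)=\cP^*\cap\cP(c)$. The main theorem of [9] (Theorem 4.6 there, together with Theorem 3.2) says that the $N(P)$ are absolutely irreducible and that
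\begin{equation}
\label{main}
M(c)=\bigoplus N(P),
\end{equation}
where the summands are the distinct modules among the $N(P)$, $P\in\cP^*(c)$, and are pairwise non-isomorphic. For $n\leq 10$, decomposition matrices showed that different members of $\cP^*(c)$ give different summands, which refutes Gow's conjecture.

The proof in [9] rests on [8] and on two appendices. The first appendix compares the submodules generated by different eigenvectors, through commutator calculations that are carried out separately for several kinds of elementary moves on compositions. The second computes $\nu_\ell([P:B])$. Geck [2, Section 4] later gave new proofs of some of these results, and showed that there are no repetitions among the $N(P)$, $P\in\cP^*(c)$, for any $n$ (see [2, Remark 4.10]). He works with modular Harish-Chandra series, in a version of the framework of Dipper and Gruber.

Our purpose is to give a short and elementary proof of (\ref{main}). The only facts about $G$ and $I$ that we take for granted are Steinberg's basis and the standard properties of the Bruhat decomposition.

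The main simplification is the proof of Theorem \ref{incl}, which replaces the first appendix of [9] by one permutation and one coefficient. The idea of moving an eigenvector by a permutation and then inspecting a coefficient comes from [9, Lemma 10.2]. We add two observations. First, if the moved vector is projected by an idempotent of $RU$, then the result is automatically an eigenvector, so no commutators need be computed. Secondly, packing blocks in reverse order deals with every refinement and rearrangement at once. The second appendix is replaced by Lemma \ref{val}, a form of Legendre's formula.

The paper is arranged as follows. Sections \ref{pre} and \ref{irr} give brief proofs of known facts: a lemma of Gelfand and Graev [3], a formula of Gow [4], and the results of [8] and [9] on complete reducibility and irreducibility. Section \ref{dec} proves (\ref{main}) as Theorem \ref{mainthm}. Section \ref{soc}, which is not needed for that proof, shows that one more lemma yields Geck's sharpening, and indeed all submodules of $L$. It also finds the socle and radical series of $L$. These were shown in [9] to agree with (\ref{gow}) when
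$$
d=\nu_\ell\Big(\frac{q^e-1}{q-1}\Big)
$$
equals $1$, and the case $d>1$ was left open. We prove that they always agree with each other, and that they agree with (\ref{gow}) exactly when $d=1$ or $\lfloor n/e\rfloor\leq\ell$. We are not aware of an earlier source for this, or for the submodule lattice.

\section{Preliminaries}
\label{pre}

Permutation matrices are chosen so that $(\sigma x\sigma^{-1})_{\sigma(i),\sigma(j)}=x_{ij}$. Let $U^-$ be the lower unitriangular group and let $\sigma_0$ be the permutation $i\mapsto n+1-i$. The facts about the Bruhat decomposition used below can be found in [1, Chapter 2].

The {\em blocks} of $P=(a_1,\dots,a_k)\in\cP$ are the consecutive intervals of lengths $a_1,\dots,a_k$ that make up $\{1,\dots,n\}$. Let $J(P)$ be the set of all $i$ such that $i$ and $i+1$ lie in the same block. We write $Q\preceq P$ if the parts of $Q$, taken in any order, can be collected into groups whose sums are the parts of $P$. This is a transitive relation, and $Q\subseteq P$ implies $Q\preceq P$.

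\subsection{Eigenvectors for $U$}

Fix a non-trivial character $\psi:F_q^+\to R^*$. It stays non-trivial modulo $\ell$, because $1-\zeta$ divides $p$ for any primitive $p$-th root of unity $\zeta$. For $P\in\cP$ define a character $\lambda_P$ of $U$, an idempotent $\pi_P\in RU$ and a vector $E_P\in I$ by
$$
\lambda_P(u)=\psi\Big(\sum_{i\in J(P)}u_{i,i+1}\Big),\qquad
\pi_P=\frac{1}{|U|}\sum_{u\in U}\lambda_P(u)u,\qquad
E_P=\sum_{u\in U}\lambda_P(u)u\varepsilon.
$$
Let $F_P$ be the image of $E_P$ in $L$, and put $L'(P)=KG\cdot F_P$. In [9] one may use any character of $U$ that is non-trivial on the same fundamental root subgroups as $\lambda_P$. This gives the same modules, since such characters are conjugate under $H$, which fixes $\varepsilon$. Likewise, $h=\mathrm{diag}(1,-1,1,\dots)$ satisfies
\begin{equation}
\label{h}
hE_P=\sum_{u\in U}\lambda_P(u)^{-1}u\varepsilon.
\end{equation}

The idempotent $\pi_P$ projects any module onto the set of vectors on which $U$ acts via $\lambda_P^{-1}$. By Steinberg's theorem $I$ is the regular $RU$-module, so $\pi_PI=RE_P$ and $\pi_PL=KF_P\neq0$. Hence, for submodules $Y\subseteq X$ of $L$,
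\begin{equation}
\label{line}
\pi_P(X/Y)\neq0\iff F_P\in X\setminus Y,
\end{equation}
and in this case $\pi_P(X/Y)$ is the line spanned by the image of $F_P$.

The next lemma goes back to [3], and the argument is that of [8, Section 3]. It is also valid for $n=1$.

\begin{lem}
\label{gg}
If $X$ is a non-zero $KG$-module, then $\pi_PX\neq0$ for some $P\in\cP$.
\end{lem}

\begin{pf}
Let $D_n$ be the group of matrices in $\GL_n(q)$ with last row $(0,\dots,0,1)$. We prove the statement for all non-zero $KD_n$-modules $X$, by induction on $n$. The case $n=1$ is trivial. For $n>1$ we have $D_n=A\rtimes\GL_{n-1}(q)$, where $A\cong F_q^{n-1}$ is given by the last column. Now $X$ is the direct sum of its eigenspaces for $A$, and $\GL_{n-1}(q)$ permutes the non-trivial characters of $A$ transitively. So either the trivial character or $a\mapsto\psi(a_{n-1,n})^{-1}$ has a non-zero eigenspace. Both characters are fixed by $D_{n-1}$, so this eigenspace is a $KD_{n-1}$-module. The inductive hypothesis provides a non-zero vector in it on which $U=A\rtimes(U\cap D_{n-1})$ acts via some $\lambda_P^{-1}$.
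\end{pf}

\subsection{Values of the form $f$}

For $u\in U$ and $\sigma,\tau\in S_n$, we have $u\tau B=\sigma B$ if and only if $\tau=\sigma$ and $u\in\sigma U\sigma^{-1}$. Therefore
\begin{equation}
\label{coef}
f(E_P,\sigma\widehat{B})=\sg(\sigma)\sum_{u\in U\cap\sigma U\sigma^{-1}}\lambda_P(u).
\end{equation}
In particular, $f(E_P,\sigma_0\widehat{B})=\pm1$.

\begin{lem}
\label{index}
(Gow [4, Section 3]) $f(E_P,u\varepsilon)=\lambda_P(u)[G:P]$ for all $u\in U$.
\end{lem}

\begin{pf}
As $u^{-1}E_P=\lambda_P(u)E_P$, we may assume $u=1$. Given $\sigma$, put $w=\sigma_0\sigma^{-1}$. The entries of $U\cap\sigma U\sigma^{-1}$ that are free to vary are those in positions $(i,j)$ with $i<j$ and $w(i)>w(j)$. So this group has order $q^{\mathrm{inv}(w)}$, where $\mathrm{inv}(w)$ is the number of inversions of $w$, and $\lambda_P$ is trivial on it exactly when $w$ increases on each block of $P$. By (\ref{coef}), $f(E_P,\varepsilon)$ is the sum of $q^{\mathrm{inv}(w)}$ over these $w$. This sum is $[G:P]$, because these $w$ index the Bruhat cells of $G/P$, and $|BwP/P|=q^{\mathrm{inv}(w)}$.
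\end{pf}

Since $f(I(c),I(c+1)+\ell I)\subseteq\ell^{c+1}R$, the form $\ell^{-c}f$ on $I(c)$ induces a $G$-invariant symmetric $K$-bilinear form $\langle\ ,\ \rangle$ on $M(c)$. Let $P\in\cP(c)$. Lemma \ref{index} shows that $E_P\in I(c)$, so $F_P$ has an image $\Fb_P$ in $M(c)$. We define
$$
N(P)=KG\cdot\Fb_P\subseteq M(c).
$$
By (\ref{h}) and Lemma \ref{index} we have $f(E_P,hE_P)=|U|[G:P]$, whence
\begin{equation}
\label{aniso}
\langle\Fb_P,h\Fb_P\rangle\neq0.
\end{equation}
In particular $\Fb_P\neq 0$. Thus, for all $P\in\cP$ and $c\geq0$,
\begin{equation}
\label{level}
F_P\in L(c)\iff\nu_\ell([G:P])\geq c.
\end{equation}

\section{Irreducibility of $N(P)$}
\label{irr}

The argument below condenses [8, Section 4] and [9, Section 3]. It is a relative of James' submodule theorem [6, Chapter 11].

\begin{prop}
\label{ss}
The module $M(c)$ is completely reducible, and its irreducible submodules are the $N(P)$, $P\in\cP(c)$. These are absolutely irreducible, and two of them are isomorphic only if they are equal.
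\end{prop}

\begin{pf}
By Lemma \ref{gg}, (\ref{line}) and (\ref{level}), every non-zero submodule of $M(c)$ contains $\Fb_P$ for some $P\in\cP(c)$. By (\ref{aniso}), the form does not vanish identically on such a submodule. Hence any submodule $X$ satisfies $X\cap X^\perp=0$. As $\dim X+\dim X^\perp\geq\dim M(c)$, we get $M(c)=X\oplus X^\perp$. So $M(c)$ is completely reducible.

Write $N(P)$ as a sum of irreducible submodules. Then $\pi_P$ is non-zero on one of them, which by (\ref{line}) contains the generator $\Fb_P$. So $N(P)$ is irreducible. Its endomorphisms preserve the line $\pi_PN(P)=K\Fb_P$ and are therefore scalars, so it is absolutely irreducible. Every irreducible submodule of $M(c)$ contains some $\Fb_P$, and then equals $N(P)$. Finally, if $P,Q\in\cP(c)$ and $N(P)\cong N(Q)$, then $\pi_PN(Q)\neq0$. Thus $\Fb_P\in N(Q)$ and $N(P)=N(Q)$.
\end{pf}

\section{Construction of $P^*$ and decomposition of $M(c)$}
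\label{dec}

We begin with the key step, which is Theorem 4.1 of [9].

\begin{thm}
\label{incl}
If $Q\preceq P$ then $E_Q\in RG\cdot E_P$.
\end{thm}

\begin{pf}
Allot the blocks of $Q$ to the blocks of $P$ so that the sizes add up. Let $\tau\in S_n$ translate the blocks allotted to each block of $P$ so that they fill it in the {\em reverse} of their original order. Put $J=\tau(J(Q))$. Then $J\subseteq J(P)$, and
\begin{equation}
\label{tau}
\tau(k+1)=\tau(k)+1\ \text{ for }k\in J(Q),\qquad
\tau^{-1}(i)>\tau^{-1}(i+1)\ \text{ for }i\in J(P)\setminus J.
\end{equation}

Each element of $W=\tau U\tau^{-1}$ is uniquely a product of an element of $W^-=W\cap U^-$ and an element of $W^+=W\cap U$, in this order. By the first half of (\ref{tau}), the character $\mu(x)=\lambda_Q(\tau^{-1}x\tau)$ of $W$ is given by
$$
\mu(x)=\psi\Big(\sum_{i\in J}x_{i,i+1}\Big),
$$
so it is trivial on $W^-$. By the second half, $x_{i,i+1}=0$ for $x\in W$ and $i\in J(P)\setminus J$, so $\mu$ agrees with $\lambda_P$ on $W^+$. Thus $\mu(x)xE_P=E_P$ for $x\in W^+$, and
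$$
\tau\pi_Q\tau^{-1}E_P=\frac{1}{|W|}\sum_{x\in W}\mu(x)xE_P
=\frac{1}{|W^-|}\sum_{x\in W^-}xE_P.
$$
On the other hand, $\pi_Q\tau^{-1}E_P=aE_Q$ for some $a\in R$, since $\pi_QI=RE_Q$. Pair the displayed equation with $\sigma_0\widehat{B}$, which is fixed by $U^-$. This gives
$$
a\,f(\tau E_Q,\sigma_0\widehat{B})=f(E_P,\sigma_0\widehat{B})=\pm1.
$$
So $a$ is a unit, and $E_Q=a^{-1}\pi_Q\tau^{-1}E_P$.
\end{pf}

For $P=(a_1,\dots,a_k)\in\cP$ and $j\geq0$ set
$$
n_j(P)=\sum_{i=1}^k\Big\lfloor\frac{a_i}{e\ell^j}\Big\rfloor.
$$
Write each part of $P$ as $y+e(y_0+y_1\ell+y_2\ell^2+\cdots)$, where $0\leq y<e$ and $0\leq y_j<\ell$. Replace it by $y$ parts equal to $1$ and, for every $j$, by $y_j$ parts equal to $e\ell^j$. After sorting we obtain, as in [9], a composition $P^*\in\cP^*$. By construction,
\begin{equation}
\label{star}
P^*\preceq P\qquad\text{and}\qquad n_j(P^*)=n_j(P)\ \text{ for all }j.
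\end{equation}

\begin{lem}
\label{val}
$\nu_\ell([P:B])=d\,n_0(P)+n_1(P)+n_2(P)+\cdots$.
\end{lem}

\begin{pf}
The index $[P:B]$ is the product of the numbers $(q^t-1)/(q-1)$, $1\leq t\leq a$, over all parts $a$ of $P$. Such a number is divisible by $\ell$ exactly when $e\mid t$. If $t=es$, its valuation is $d+\nu_\ell(s)$, by the classical identity
$$
\nu_\ell\Big(\frac{x^s-1}{x-1}\Big)=\nu_\ell(s),\qquad x=q^e.
$$
(Here $x\equiv1\bmod\ell$, and $x\equiv1\bmod4$ if $\ell=2$. For any such $x$ we have $1+x+\cdots+x^{s-1}\equiv s\bmod\ell$ and $1+x+\cdots+x^{\ell-1}\equiv\ell\bmod\ell^2$. The identity follows by applying these congruences to $x,x^\ell,x^{\ell^2},\dots$.) Summing over $1\leq s\leq\lfloor a/e\rfloor$, we find that the part $a$ contributes $d\lfloor a/e\rfloor+\sum_{j\geq1}\lfloor a/(e\ell^j)\rfloor$.
\end{pf}

\begin{thm}
\label{mainthm}
Let $c\geq0$. If $P\in\cP(c)$, then $P^*\in\cP^*(c)$ and $N(P)=N(P^*)$. The module $M(c)$ is the direct sum of the distinct $N(P)$, $P\in\cP^*(c)$, and these are absolutely irreducible and pairwise non-isomorphic.
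\end{thm}

\begin{pf}
By (\ref{star}) and Lemma \ref{val} we have $P^*\in\cP^*(c)$. By (\ref{star}) and Theorem \ref{incl} we have $0\neq N(P^*)\subseteq N(P)$, and equality holds because $N(P)$ is irreducible. Proposition \ref{ss} now shows that $M(c)$ is the sum of the $N(P)$, $P\in\cP^*(c)$, and that the distinct ones are absolutely irreducible and pairwise non-isomorphic. Such a sum is direct.
\end{pf}

This completes the proof of (\ref{main}). We record a consequence for later use.

\begin{cor}
\label{same}
$L'(P)=L'(P^*)$ for all $P\in\cP$.
\end{cor}

\begin{pf}
Theorem \ref{incl} gives $L'(P^*)\subseteq L'(P)$. Conversely, $\pi_P$ is non-zero on the quotient $N(P^*)=N(P)$ of $L'(P^*)$, so $F_P\in L'(P^*)$ by (\ref{line}).
\end{pf}

\section{Submodules, socle and radical series of $L$}
\label{soc}

Splitting a part cannot increase any $n_j$, so $Q\preceq P$ implies $n_j(Q)\leq n_j(P)$ for all $j$. The next lemma draws the same conclusion from an inclusion of modules. Its proof is the usual double coset argument of Harish-Chandra theory (cf.\ [5]).

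\begin{lem}
\label{mackey}
If $F_Q\in L'(P)$ then $n_j(Q)\leq n_j(P)$ for all $j$.
\end{lem}

\begin{pf}
For $T\in\cP$, let $U_T$ be the unipotent radical of $T$ and put $\omega_T=\widehat{U_T}/|U_T|$. This idempotent commutes with $T$ and fixes $F_T$. Let $c=\nu_\ell([G:Q])$ and $X=L/L(c+1)$. The vector $F_Q$ lies in $\omega_Q\,KG\,\omega_PL$, and its image in $X$ is non-zero by (\ref{level}). Hence $\omega_Qg\,\omega_PX\neq0$ for some $g\in G$. This property depends only on $QgP$, so we may take $g=\sigma\in S_n$.

Let $\beta(i)$ be the index of the block of $P$ containing $\sigma^{-1}(i)$. After multiplying $\sigma$ on the left by an element of $S_n\cap Q$, we may assume that $\beta$ is weakly increasing on each block of $Q$. Cut these blocks at the jumps of $\beta$ to obtain $T\subseteq Q$. The blocks of $T$ are the non-empty intersections of the blocks of $Q$ with the $\sigma$-images of the blocks of $P$, so $T\preceq P$.

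The group $U_T$ is generated by $U_Q$ and the root subgroups in positions $(i,j)$, where $i$ and $j$ lie in one block of $Q$ and $\beta(i)<\beta(j)$. These root subgroups lie in $Q\cap\sigma U_P\sigma^{-1}$. Therefore $U_T$ fixes every vector of $\omega_Q\sigma\omega_PX$, and so $\omega_TX\neq0$.

Now $\omega_TX$ is a module for the block diagonal subgroup of $T$, a direct product of general linear groups. Apply Lemma \ref{gg} to each factor in turn, passing each time to the eigenspace just found. We obtain $S\in\cP$ with $S\subseteq T$ and $\pi_SX\neq0$. Then $F_S\notin L(c+1)$, so $\nu_\ell([S:B])\geq\nu_\ell([Q:B])$ by (\ref{level}). But $S\subseteq Q$ gives $n_j(S)\leq n_j(Q)$ for all $j$, so Lemma \ref{val} forces equality for all $j$. As $S\preceq P$, we conclude that $n_j(Q)=n_j(S)\leq n_j(P)$.
\end{pf}

Put $r(P)=n_0(P)+n_1(P)+n_2(P)+\cdots$.

\begin{lem}
\label{poset}
Let $P,Q\in\cP^*$ satisfy $n_j(Q)\leq n_j(P)$ for all $j$. Then there is a chain $Q=P_0\preceq P_1\preceq\cdots\preceq P_t=P$ in $\cP^*$ along which $r$ increases by $1$ at each step.
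\end{lem}

\begin{pf}
A member $P$ of $\cP^*$ has exactly $n_j(P)-\ell n_{j+1}(P)$ parts equal to $e\ell^j$, so it is determined by the numbers $n_j(P)$. If $Q\neq P$, take the largest $j$ with $n_j(Q)<n_j(P)$. Then $P$ has more parts equal to $e\ell^j$ than $Q$ has. Split one of them into $\ell$ parts $e\ell^{j-1}$ if $j>0$, or into $e$ parts $1$ if $j=0$, and sort. This lowers $n_j$ by $1$ and leaves the other $n_i$ unchanged. The result follows by induction on $r(P)$.
\end{pf}

Thus $(\cP^*,\preceq)$ is a graded poset with rank function $r$, least element $B$ and greatest element $G^*$. We call $D\subseteq\cP^*$ an {\em ideal} if $Q\in D$ whenever $Q\in\cP^*$ and $Q\preceq P$ for some $P\in D$.

\begin{thm}
\label{lattice}
(a) For $P,Q\in\cP$ we have $L'(Q)\subseteq L'(P)$ if and only if $Q^*\preceq P^*$.

(b) (Geck [2]) The $N(P)$, $P\in\cP^*$, are pairwise non-isomorphic. Hence $M(c)=\bigoplus_{P\in\cP^*(c)}N(P)$, and $L$ has length $|\cP^*|$.

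(c) The map $X\mapsto\{P\in\cP^*\,|\,F_P\in X\}$ is an isomorphism from the lattice of submodules of $L$ onto the lattice of ideals of $\cP^*$.
\end{thm}

\begin{pf}
(a) By Corollary \ref{same} we may assume $P,Q\in\cP^*$. Sufficiency is Theorem \ref{incl}, and necessity follows from Lemmas \ref{mackey} and \ref{poset}.

(b) If $N(Q)\cong N(P)$, then $\pi_Q$ is non-zero on a quotient of $L'(P)$, so $F_Q\in L'(P)$. By symmetry and (a), $P=Q$. The rest follows from Theorem \ref{mainthm}, since $L(c)=0$ for large $c$ by Lemma \ref{gg} and (\ref{level}).

(c) By (a), the set attached to $X$ is an ideal. Let $Y$ be the sum of the $L'(P)$ over this ideal. By Corollary \ref{same}, $Y$ contains every $F_Q$ that lies in $X$, so $X/Y=0$ by (\ref{line}) and Lemma \ref{gg}. Conversely, let $D$ be an ideal and let $X=\sum_{P\in D}L'(P)$. If $Q\in\cP^*$ and $F_Q\in X$, then $\pi_QL'(P)\neq0$ for some $P\in D$. Hence $F_Q\in L'(P)$, and $Q\in D$ by (a). So the two constructions are mutually inverse, and both preserve inclusions.
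\end{pf}

In particular, $L=L'(G)$, and so $I=RG\cdot E_G$ by Nakayama's lemma. Moreover, $\cP^*(0)=\{G^*\}$ by Lemma \ref{val}, so $L(1)$ is the only maximal submodule of $L$. These are Theorems 4.8, 4.10 and 4.11 of [9]. The next result extends Theorems 6.5(a) and 6.7 of [9] to all $d$.

\begin{thm}
\label{loewy}
Let $L_k$ be the sum of all $L'(P)$ with $P\in\cP^*$ and $r(P)\leq k$. Then
$$
0\subset L_0\subset L_1\subset\cdots\subset L_{r(G)}=L
$$
is both the socle series and the radical series of $L$. Its terms are the distinct terms of (\ref{gow}) if and only if $d=1$ or $\lfloor n/e\rfloor\leq\ell$.
\end{thm}

\begin{pf}
Let the submodule $X$ correspond to the ideal $D$. By Theorem \ref{lattice}(c), the preimage of the socle of $L/X$ is obtained by adding to $D$ the minimal elements of its complement, and the radical of $X$ is obtained by removing the maximal elements of $D$. The poset $\cP^*$ is graded and has a least and a greatest element. So these operations take the ideal $\{r\leq k\}$ to $\{r\leq k+1\}$ and $\{r\leq k-1\}$, respectively. This proves the first assertion.

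By (\ref{level}) and Lemma \ref{val}, the terms of (\ref{gow}) correspond to the ideals on which
$$
\nu_\ell([P:B])=r(P)+(d-1)n_0(P)
$$
is at most a given number. If $d=1$, these are the ideals $\{r\leq k\}$. The same is true if $\lfloor n/e\rfloor\leq\ell$, for then $\cP^*$ is a chain on which both functions are strictly increasing. In the remaining case, consider the two members of $\cP^*$ whose parts other than $1$ are, respectively, $\ell+1$ parts equal to $e$ and a single part $e\ell$. Both have rank $\ell+1$, while the values of $\nu_\ell([P:B])$ are $d\ell+d$ and $d\ell+1$, which differ. So some term of (\ref{gow}) contains just one of the two vectors $F_P$, and is neither $0$ nor one of the $L_k$.
\end{pf}

\section{An example}

\begin{exa}
Let $n=6$ and $\ell=2$, so that $e=2$. The poset $\cP^*$ has six elements:
$$
\begin{array}{c|cccccc}
P&(1^6)&(1^4,2)&(1^2,2^2)&(2^3)&(1^2,4)&(2,4)\\ \hline
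(n_0,n_1)&(0,0)&(1,0)&(2,0)&(3,0)&(2,1)&(3,1)\\
r(P)&0&1&2&3&3&4\\
\nu_2([P:B])&0&d&2d&3d&2d+1&3d+1
\end{array}
$$
The only incomparable pair is $(2^3)$, $(1^2,4)$. Thus, for every odd $q$, the module $L$ has length $6$ and its socle series has $5$ factors. For $q=5$ we have $d=1$ and $M(1)=N(2^3)\oplus N(1^2,4)$. This is the counterexample to Gow's conjecture given in [9, Example 9.1], obtained here without decomposition matrices. For $q=3$ we have $d=2$, and (\ref{gow}) is a composition series of $L$ that differs from the socle series.
\end{exa}

\bigskip

\noindent{\bf{\Large References}}

\medskip

\small

\noindent [1] R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, New York, 1985.

\noindent [2] M. Geck, \emph{On the $\ell$-modular composition factors of the Steinberg representation}, J. Algebra {\bf 475} (2017), 370--391; arXiv:1504.04157.

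\noindent [3] I. M. Gelfand and M. I. Graev, \emph{Construction of irreducible representations of simple algebraic groups over a finite field}, Dokl. Akad. Nauk SSSR {\bf 147} (1962), 529--532.

\noindent [4] R. Gow, \emph{The Steinberg lattice of a finite Chevalley group and its modular reduction}, J. London Math. Soc. (2) {\bf 67} (2003), 593--608.

\noindent [5] G. Hiss, \emph{Harish-Chandra series of Brauer characters in a finite group with a split $BN$-pair}, J. London Math. Soc. (2) {\bf 48} (1993), 219--228.

\noindent [6] G. D. James, \emph{Representations of general linear groups}, London Math. Soc. Lecture Note Series {\bf 94}, Cambridge University Press, 1984.

\noindent [7] R. Steinberg, \emph{Prime power representations of finite linear groups II}, Canad. J. Math. {\bf 9} (1957), 347--351.

\noindent [8] F. Szechtman, \emph{Modular reduction of the Steinberg lattice of the general linear group}, arXiv:1308.4628.

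\noindent [9] F. Szechtman, \emph{Steinberg lattice of the general linear group and its modular reduction}, arXiv:0812.2232.

\end{document}
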